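\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{main}{Factorization Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\sB}{\mathcal B}
\newcommand{\sD}{\mathcal D}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\sU}{\mathcal U}
\newcommand{\sY}{\mathcal Y}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}

\title[Factorization on a reducible curve]{A short proof of the factorization of generalized theta functions on a reducible curve}
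\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Conformal field theory predicts that the generalized theta functions of a nodal curve can be expressed through those of its normalization, with extra parabolic structures over the node. For moduli spaces of semistable torsion free sheaves on an irreducible curve, this was proved by Narasimhan and Ramadas \cite{NR} in rank two and by Sun \cite{S1} in any rank. For a curve with two components, rank two was treated analytically in \cite{DW}, and the general case is the main theorem of Sun's paper \cite{S2}. That theorem is reviewed in \cite{S3}, and it supplies one of the two recursions in the finite dimensional proof of the Verlinde formula by Sun and Zhou \cite{SZ}. We give a short proof of it.

Let $X_0=X_1\cup X_2$ be a complex projective curve with two smooth components, of any genera, meeting in one node $x_0$. Let $x_j\in X_j$ be the points over $x_0$. Let $\sU_{X_0}$ be Sun's moduli space of semistable parabolic sheaves of rank $r$, and $\Theta_{\sU_{X_0}}$ its theta bundle of level $k$. A partition $\mu$ determines parabolic data at $x_j$ and a moduli space $\sU^\mu_{X_j}$, possibly empty, of semistable parabolic bundles on $X_j$ (Notation 3.1).

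\begin{main}
There is a canonical isomorphism
$$H^0(\sU_{X_0},\Theta_{\sU_{X_0}})\cong\bigoplus_{\mu}
H^0(\sU^\mu_{X_1},\Theta_{\sU^\mu_{X_1}})\otimes H^0(\sU^\mu_{X_2},\Theta_{\sU^\mu_{X_2}}),$$
the sum being over all integer sequences $k-1\ge\mu_1\ge\dots\ge\mu_r\ge0$.
\end{main}

The isomorphism in \cite{S2} is noncanonical. The proof there constructs a second moduli space, of generalized parabolic sheaves which may have torsion. It studies their $s$-equivalence and identifies this space with the normalization of $\sU_{X_0}$. It then descends sections through the successive non-normal loci, each of which must be shown to be seminormal and normalized in turn.

We avoid these steps by dropping semistability at the outset. A length computation shows that a theta function, extended by zero, is a section on the stack $\sM$ of \emph{all} parabolic sheaves. We filter $\sM$ by the Euler characteristic on $X_1$. The main observation is that this filtration behaves like that of a cell complex: $\sM_m$ is obtained from $\sM_{m-1}$ by attaching a Grassmann bundle $\sP_m$ along a Schubert divisor $\sD_m$. To extend a section from $\sM_{m-1}$ to $\sM_m$ is therefore to extend it from $\sD_m$ to $\sP_m$, which is a question about representations of $GL_r\times GL_r$. The attaching map never has to be computed, and the gluing only has to be checked on points.

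Several ingredients come from earlier work. The Grassmann bundles are Bhosle's \cite{Bh}. The divisor, the decomposition of sections on the Grassmannian and the idea of using seminormality are from \cite{NR,S1,S2}. Kausz \cite{Ka} already worked on a stack and obtained a canonical isomorphism by projecting onto some of the summands. His theorem concerns Gieseker bundles on an irreducible curve, and rests on his compactification of $GL_n$ and the cohomology of its line bundles. Belkale and Gibney \cite{BG} factorize sections on the stack of $SL_r$-bundles on a stable curve, which is again a different space.

From \cite{S2} we take only the construction of the moduli space and its theta bundle, which is needed to state the theorem. Apart from standard facts on seminormal rings and on representations of $GL_r$, we quote two results: semistable reduction in geometric invariant theory, and the local equations for deformations of a module over a node. They are stated as (A) and (B) below.

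In \S1 we pass from the moduli space to the stack. In \S2 we describe the filtration, and in \S3 we compute the sections.

\section{Moduli stack of parabolic sheaves}

In this section $X$ is either $X_0$ or a smooth connected projective curve, and $j$ indexes its components. Points of schemes and stacks are $\C$-points unless otherwise stated.

\begin{notation}
Fix $r,k\ge1$ and a finite set $I=\bigcup I_j$ of smooth points, with $I_j$ on the $j$-th component. For $x\in I$ fix integers
$$0<r_1(x)<\dots<r_{l_x}(x)<r,\qquad 0\le a_1(x)<\dots<a_{l_x+1}(x)<k,\qquad \alpha_x,$$
and put $d_i(x)=a_{i+1}(x)-a_i(x)$. On each component fix a smooth point $y_j$ of $X$ and an integer $\ell_j$. Put
$$n_j=\frac1k\Big(r\ell_j+r\sum_{x\in I_j}\alpha_x+\sum_{x\in I_j}\sum_i d_i(x)r_i(x)\Big),\qquad \chi=\sum_j n_j,$$
and assume that $\chi$ is an integer. On $X_0$ we keep the conventions of \cite{S2}: the polarization is $\sO(c_1y_1+c_2y_2)$, and $\ell_j=c_j(\ell_1+\ell_2)/(c_1+c_2)$, $a_1(x)>0$, $0\le\alpha_x<k-\sum_i d_i(x)$.
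\end{notation}

A \emph{parabolic sheaf} is a torsion free sheaf $F$ of rank $r$ on each component, together with a flag of quotients $Q_{x,i}$ of the fibre $F_x$, of dimensions $r_i(x)$, for each $x\in I$. A flat family $F$ of these defines a line bundle on its base,
\begin{equation}\label{theta}
\Theta_F=\lambda(F)^k\otimes\bigotimes_{x\in I}\Big((\det F_x)^{\alpha_x}\otimes\bigotimes_i(\det Q_{x,i})^{d_i(x)}\Big)\otimes\bigotimes_j(\det F_{y_j})^{\ell_j},
\end{equation}
where $\lambda(F)$ has fibres $(\det H^0)^{-1}\otimes\det H^1$. Scalar automorphisms of $F$ act on $\Theta_F$ with weight $k(\sum_j n_j-\chi(F))$. Let $\sM$ be the algebraic stack of all parabolic sheaves with $\chi(F)=\chi$, and $\Theta$ the line bundle \eqref{theta} on it. Scalars act trivially on $\Theta$.

\begin{definition}
For $F\in\sM$ and a subsheaf $G\subset F$, of rank $\rk_jG$ on the $j$-th component, put
$$w(G)=\sum_j\Big(\ell_j+\sum_{x\in I_j}\alpha_x\Big)\rk_jG+\sum_{x,i}d_i(x)\dim\im(G\to Q_{x,i})-k\chi(G).$$
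Thus $w(F)=0$. We call $F$ \emph{semistable} if $w(G)\ge0$ whenever $F/G$ is torsion free, and \emph{unstable} otherwise.
\end{definition}

On a smooth curve this is the usual notion. On $X_0$ it is \cite[Definition 1.3]{S2}, because in the notation used there summation by parts gives
$$k\cdot \mathrm{par}\chi_m(G)=r(G)\Big(\ell_1+\ell_2+\sum_{x\in I}(a_{l_x+1}(x)+\alpha_x)\Big)-w(G).$$
Since $\sum_id_i(x)<k$, saturating a subsheaf does not increase $w$. So $w(G)\ge0$ for \emph{every} subsheaf of a semistable sheaf.

By construction, the open substack of semistable sheaves is $\sM^{ss}=[\sR^{ss}/GL(V)]$, where $\sR^{ss}$ is the semistable locus of a polarized projective $SL(V)$-scheme. The moduli space is $\sU_X=\sR^{ss}/\!/SL(V)$, and $\Theta_{\sU_X}$ is the descent of $\Theta$ (see \cite{S2,S3}). Hence
\begin{equation}\label{git}
H^0(\sU_X,\Theta_{\sU_X})=H^0(\sM^{ss},\Theta).
\end{equation}
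Put $\Lambda=\C[[t]]$ and $K=\C((t))$. We quote the following two results.

\smallskip
(A) (\cite[Theorem 4.1]{Se}, \cite[Lemma 5.3]{Mu}.) After replacing $t$ by a root of $t$, a semistable $K$-point of a polarized projective $SL(V)$-scheme has an $SL(V)(K)$-translate with semistable specialization. In particular, after such a replacement a $K$-point of $\sM^{ss}$ extends to a $\Lambda$-point of $\sM^{ss}$.

\smallskip
(B) (\cite[\S\S3--4]{Fa}.) Let $Z_n$ be the scheme of pairs of $n\times n$ matrices with $AB=BA=0$; it is reduced \cite{St}. Consider a smooth chart of the stack of torsion free sheaves of rank $r$ on a curve with one node. Up to adjoining power series variables on both sides, each of its complete local rings is isomorphic to $\widehat\sO_{Z_n,0}$ for some $n\le r$. The same then holds for $\sM$, since forgetting the flags is a smooth morphism.

\smallskip
We shall define sections point by point, and use the following classical notion to recognize the regular ones (compare \cite{Be}).

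\begin{definition}
Let $T$ be a scheme of finite type over $\C$. A function $T(\C)\to\C$ is \emph{c-regular} if its graph is Zariski closed in $T\times\mathbb P^1$.
\end{definition}

Recall that a reduced $T$ is \emph{seminormal} if every finite bijective morphism from a reduced scheme to $T$ is an isomorphism. Normal schemes are seminormal.

\begin{lemma}\label{creg}
\textup{(1)} Pullbacks of c-regular functions are c-regular.

\textup{(2)} If $p:T'\to T$ is proper and surjective and $f\circ p$ is c-regular, so is $f$.

\textup{(3)} On a seminormal $T$, c-regular functions are regular. Conversely, a reduced affine $T$ with this property is seminormal.
\end{lemma}

\begin{proof}
For (1) and (2), take the inverse image and the image of the graph. The reduced graph of a c-regular function is proper and bijective over $T$, hence finite. If $T$ is seminormal, the graph is therefore isomorphic to $T$. Conversely, let $T'\to T$ be finite and bijective, with $T'$ reduced. By (2), regular functions on $T'$ are c-regular on $T$. So the two affine schemes have the same coordinate ring.
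\end{proof}

In particular, a function is c-regular exactly when it becomes regular on the normalization of $T_{\rm red}$. So c-regular functions form a ring.

Let $L$ be a line bundle on an algebraic stack $\sY$ locally of finite type. Consider rules which assign to each point $y$ a vector in $L_y$, compatibly with isomorphisms. Let $C(\sY,L)$ be the space of those rules which give a c-regular function on every $T\to\sY$ of finite type on which $L$ is trivialized. Parts (1) and (2) of the lemma carry over, the latter for representable morphisms. By (3), $C(\sY,L)=H^0(\sY,L)$ if $\sY$ is seminormal, that is, if its smooth charts are.

\begin{lemma}\label{semi}
The stack $\sM$ is seminormal.
\end{lemma}

\begin{proof}
If $X$ is smooth, so is $\sM$. For excellent local rings, reducedness and seminormality are unaffected by completion and by adjoining power series variables \cite{GT}. So by (B) it suffices to treat $Z=Z_n$. Its seminormality is known \cite{Tr}; here is a direct proof.

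Let $GL_n\times GL_n$ act by $(A,B)\mapsto(gAh^{-1},hBg^{-1})$. Let $\mathbb B$ be the Borel subgroup with $g$ lower and $h$ upper triangular. The c-regular functions form a submodule of the coordinate ring of the normalization of $Z$, so they are generated as a module by $\mathbb B$-eigenfunctions. It suffices to show that such an eigenfunction $f\ne0$ is regular.

Let $\Delta_i$ be the upper left $i\times i$ minor of $A$, and $\nabla_i$ the lower right $i\times i$ minor of $B$. These are eigenfunctions. Put
$$z_p=\big(\diag(1^p,0^{n-p}),\ \diag(0^p,1^{n-p})\big),\qquad 0\le p\le n.$$
Every point of $Z$ is conjugate to some $(\diag(1^p,0^{n-p}),\diag(0^{n-q},1^q))$ with $p+q\le n$, so the orbits of the $z_p$ have dense union. By Gaussian elimination, $\mathbb Bz_p$ is the open part of the orbit of $z_p$ where $\Delta_1\cdots\Delta_p\nabla_1\cdots\nabla_{n-p}\neq0$. Hence $f$ is determined by its character and the values $f(z_p)$.

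For diagonal $g$, the pair $(g,g)$ fixes every $z_p$. So the character of $f$ is $\prod(g_{ii}/h_{ii})^{\nu_i}$ for some $\nu\in\mathbb Z^n$, and $\nu_1\ge\dots\ge\nu_n$ because highest weights are dominant. Let $L_p\subset Z$ be the linear space of pairs
$$\big(\diag(u_1,\dots,u_p,0,\dots,0),\ \diag(0,\dots,0,v_{p+1},\dots,v_n)\big).$$
On $L_p$ the function $f$ is regular, and equals $f(z_p)\prod_{i\le p}u_i^{\nu_i}\prod_{i>p}v_i^{-\nu_i}$. Thus $f(z_p)=0$ unless $p$ lies in the interval
$$J=\{p:\ \nu_i\ge0\text{ for }i\le p,\ \ \nu_i\le0\text{ for }i>p\}.$$
If $p-1,p\in J$, then $\nu_p=0$, and restriction to $L_{p-1}\cap L_p$ gives $f(z_{p-1})=f(z_p)$. So $\nu$ determines $f$ up to a scalar. For $p\in J$, a suitable monomial in $\Delta_1,\dots,\Delta_p,\nabla_1,\dots,\nabla_{n-p}$ has the same character and equals $1$ at $z_p$. Hence $f$ is a multiple of this monomial.
\end{proof}

A $\Lambda$-point $F$ of $\sM$ will be called a \emph{model} of its generic fibre $F_K$. Write $\bar F=F/tF$. Each model gives a $\Lambda$-lattice $\Theta_F$ in the line $\Theta_{F_K}$. The next lemma says that the semistable models give the smallest lattice. This is a form of the Kempf--Ness principle, and the modification in (2) is Langton's \cite{La}; see \cite{He} for related comparisons of models.

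\begin{lemma}\label{lattice}
\textup{(1)} If $\bar F$ is semistable, then $\Theta_F\subset\Theta_{F'}$ for every model $F'$ of $F_K$.

\textup{(2)} If $\bar F$ is unstable, then $\Theta_{F'}\subset t\,\Theta_F$ for some model $F'$ of $F_K$.
\end{lemma}

\begin{proof}
Let $F'$ be a model of $F_K$. Multiplying $F'$ by a power of $t$ does not change $\Theta_{F'}$, since scalars act trivially. So we may assume $F'\subset F$. Put $N=F/F'$, and define $G_n\subset\bar F$ by $\bar F/G_n=t^nN/t^{n+1}N$. Then $G_n=\bar F$ for large $n$. We compare the factors of \eqref{theta}.

First, $\lambda(F')=t^{-\chi(N)}\lambda(F)$, and $\chi(N)=\sum_n\chi(\bar F/G_n)$.

Next, let $x$ be a smooth point on the $j$-th component. The map $F'_x\to F_x$ of free $\Lambda$-modules is injective, hence so is $N(-x)\to N$. Their common cokernel has length $\chi(N)-\chi(N(-x))=\sum_n\rk_j(\bar F/G_n)$.

Finally, the cokernel $H$ of $Q'_{x,i}\to Q_{x,i}$ is a quotient of $N$. So $t^nH/t^{n+1}H$ is a quotient of $\bar Q_{x,i}/\im G_n$, and equals it for $n=0$. Hence $H$ has length at most $\sum_n\dim(\bar Q_{x,i}/\im G_n)$, with equality if $tN=0$.

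Adding up, we get $\Theta_{F'}=t^e\Theta_F$ with
$$e\le\sum_{n\ge0}\big(w(\bar F)-w(G_n)\big)=-\sum_{n\ge0}w(G_n),$$
and equality holds if $tN=0$. If $\bar F$ is semistable then $e\le0$, which proves (1).

For (2), choose $G\subset\bar F$ with $w(G)<0$ and $\bar F/G$ torsion free. Let $F'=\ker(F\to\bar F/G)$. It is flat over $\Lambda$, and $\bar F'$ is an extension of $G$ by $\bar F/G$, hence torsion free. The flags of $F_K$ extend uniquely to $F'$. So $F'$ is a model, and $e=-w(G)>0$.
\end{proof}

\begin{theorem}\label{stack}
$H^0(\sU_X,\Theta_{\sU_X})=H^0(\sM,\Theta)=C(\sM,\Theta)$.
\end{theorem}

\begin{proof}
The second equality follows from Lemma \ref{semi}. By \eqref{git}, it remains to show that restriction from $\sM$ to $\sM^{ss}$ is bijective on sections. Apply Lemma \ref{lattice}(2) to a constant family: it shows that a section on $\sM$ vanishes at every unstable point. As $\sM$ is reduced, restriction is injective.

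Now take $s\in H^0(\sM^{ss},\Theta)$ and extend it by zero. We must show that the resulting function on any $T\to\sM$ trivializing $\Theta$ has closed graph. Let $\Gamma$ be the graph over the open set $T^{ss}$. It suffices to show that $c=0$ whenever $(p,c)\in T\times\mathbb P^1$ lies in the closure of $\Gamma$ and $p$ is unstable.

Choose a $\Lambda$-point of $T\times\mathbb P^1$ centred at $(p,c)$ with generic point in $\Gamma$. It gives a model $F$ with $F_K$ semistable and $\bar F$ unstable. By (A) we may assume that $F_K$ has a semistable model $F''$. With $F'$ as in Lemma \ref{lattice}(2), we get
$$s(F_K)\in\Theta_{F''}\subset\Theta_{F'}\subset t\,\Theta_F .$$
So $c=0$.
\end{proof}

The proof includes the case $\sU_X=\emptyset$, when all three spaces are zero. For normal irreducible parameter spaces, a similar extension statement is \cite[Lemma 4.15]{NR}.

\section{Moduli stack of generalized parabolic bundles}

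From now on $\sM$ is the stack on $X_0$. Let $\sB_j^m$ be the smooth stack of parabolic bundles on $X_j$ of Euler characteristic $m$, with flags at $I_j$. Let $\Theta_j$ be the line bundle \eqref{theta} on it. We regard a pair of bundles $E_j$ on $X_j$ as the sheaf $E=E_1\oplus E_2$ on $X_0$, and write $E_{x_j}$ for the fibre of $E_j$ at $x_j$.

\begin{definition}
Let $\sP_m\to\sB_1^m\times\sB_2^{\chi+r-m}$ be the Grassmann bundle of $r$-dimensional quotients
$$q=(q_1,q_2):E_{x_1}\oplus E_{x_2}\to Q.$$
Let $\sD_m\subset\sP_m$ be the divisor $\det q_2=0$. Put $\sP=\coprod_{m\in\mathbb Z}\sP_m$ and $\sD=\coprod_{m}\sD_m$, and define
$$\phi:\sP\to\sM,\qquad \phi(E,Q)=\ker(E\to Q),$$
where $Q$ is viewed as a sheaf supported at $x_0$.
\end{definition}

The stack $\sP_m$ is smooth. The divisor $\sD_m$ is normal, because in each standard chart of the Grassmannian its equation is a minor of a generic matrix. We write $\Theta$ also for its pullbacks. For $F=\phi(E,Q)$ we have $\lambda(F)=\lambda(E)\otimes\det Q$, so on $\sP$
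\begin{equation}\label{pull}
\Theta=(\Theta_1\boxtimes\Theta_2)\otimes(\det Q)^k.
\end{equation}
Choose $u,v\in\sO_{X_0,x_0}$ with $uv=0$ which restrict to local parameters on $X_1$ and $X_2$ respectively.

\begin{lemma}\label{proper}
The morphism $\phi$ is representable and proper.
\end{lemma}

\begin{proof}
Let $Y$ be the Cartier divisor supported at $x_0$ with equation $z=u+v$. Its pullback to the normalization is $x_1+x_2$. The normalization of $\sO_{X_0,x_0}$ is obtained by adjoining the idempotent $u/z$.

Let $F$ be a family over $T$. A lift $(E,Q)$ of $F$ gives a subsheaf $E'=E(-Y)$ with $F(-Y)\subset E'\subset F$, such that
\begin{enumerate}
\item $F/E'$ is locally free of rank $r$ over the base;
\item $u$ acts by zero on $E'/E'(-Y)$.
\end{enumerate}
Conversely, let $E'$ be such a subsheaf. By (1) it is flat with torsion free fibres, and by (2) it is stable under $u/z$. So it is a pair of vector bundles on $X_1$ and $X_2$. Put $E=E'(Y)\supset F$ and $Q=E/F$. Then $Q$ is a quotient of $E/E'=E_{x_1}\oplus E_{x_2}$. It is locally free of rank $r$, because $F\to E$ is injective on each fibre over the base.

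These constructions are mutually inverse and commute with base change. The subsheaves satisfying (1) form a Quot scheme of $F/F(-Y)$, which is projective over $T$. On it, (2) is the vanishing of an endomorphism of a vector bundle. So $T\times_{\sM}\sP$ is a closed subscheme of this Quot scheme.
\end{proof}

For $F\in\sM$, let $F_j$ be $F|_{X_j}$ modulo torsion, so that $F\subset F_1\oplus F_2$. Part (2) of the next lemma is the description of sheaves by triples due to Nagaraj and Seshadri \cite{NS}.

\begin{lemma}\label{cell}
\textup{(1)} If $(E,Q)\in\sP_m$ and $F=\phi(E,Q)$, then $\chi(F_1)\le m$. Equality holds exactly when $(E,Q)\notin\sD_m$.

\textup{(2)} Each $F\in\sM$ has a lift to $\sP\smallsetminus\sD$, unique up to unique isomorphism.
\end{lemma}

\begin{proof}
The sheaf $F_1$ is the image of $F\to E_1$. Hence $E_1/F_1=E/(F+E_2)=\coker q_2$, which gives (1). If $q_2$ is invertible, then
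$$E_1=F_1,\qquad E_2(-x_2)=\ker(F\to F_1),\qquad Q=E/F,$$
so $F$ determines the lift. Conversely, given $F$, define $E_1$ and $E_2$ by these formulas. At the node, $vF_2=vF$ lies in $\ker(F\to F_1)$. So $F_2\subset E_2$ and $F\subset E$. As $F\to E_1$ is onto, $E/F=E_2/E_2(-x_2)=E_{x_2}$. Thus $(E,E/F)$ is a lift with $q_2$ invertible.
\end{proof}

Let $\sM_m$ be the locus in $\sM$ where $\chi(F_1)\le m$. By Lemma \ref{cell} it is the image of $\coprod_{i\le m}\sP_i$, so it is closed by Lemma \ref{proper}. We give it the reduced structure. Then $\phi$ maps $\sP_m$ to $\sM_m$ and $\sD_m$ to $\sM_{m-1}$.

\begin{proposition}\label{glue}
We have $C(\sM,\Theta)=\varprojlim_m C(\sM_m,\Theta)$. Moreover, pullback identifies $C(\sM_m,\Theta)$ with the space of pairs
$$(s,\sigma)\in C(\sM_{m-1},\Theta)\oplus H^0(\sP_m,\Theta)$$
such that $\phi^*s=\sigma|_{\sD_m}$ in $H^0(\sD_m,\Theta)$.
\end{proposition}

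\begin{proof}
If $T$ is of finite type, so is $T\times_\sM\sP$, which therefore meets only finitely many $\sP_m$. So all points of $T$ map to a single $\sM_m$. This gives the first assertion.

As $\sP_m$ and $\sD_m$ are normal, c-regular sections pull back to regular sections on them. So an element of $C(\sM_m,\Theta)$ gives such a pair. Conversely, take a pair $(s,\sigma)$. By Lemma \ref{cell}, $\phi$ identifies the points of $\sP_m\smallsetminus\sD_m$, and their isomorphisms, with those of $\sM_m\smallsetminus\sM_{m-1}$. Define a section on $\sM_m$ pointwise, by $\sigma$ at these points and by $s$ on $\sM_{m-1}$. Its pullback under the proper surjection
$$\sM_{m-1}\sqcup\sP_m\to\sM_m$$
is $(s,\sigma)$, and it is the only section with this pullback. It is c-regular by Lemma \ref{creg}(2).
\end{proof}

\section{The factorization theorem}

\begin{notation}
Let $k\ge\mu_1\ge\dots\ge\mu_r\ge0$ be integers. Put
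$$\mu^1=\mu,\qquad\mu^2=(k-\mu_r,\dots,k-\mu_1),\qquad \chi_j^\mu=n_j+\frac1k\sum_{i=1}^r\mu^j_i .$$
Then $\chi_1^\mu+\chi_2^\mu=\chi+r$ and $n_1\le\chi^\mu_1\le n_1+r$.

Suppose $\mu_1<k$. Let $r_1(x_j)<r_2(x_j)<\cdots$ be the indices $p<r$ with $\mu^j_p>\mu^j_{p+1}$, and let $d_1(x_j),d_2(x_j),\dots$ be the corresponding differences. Put $a_1(x_j)=\mu_r$ and $\alpha_{x_j}=\mu^j_r$. Together with $y_j$, $\ell_j$ and the data at $I_j$, these are data on $X_j$ as in Notation 1.1, with Euler characteristic $\chi_j^\mu$. Let $\sU^\mu_{X_j}$ and $\Theta_{\sU^\mu_{X_j}}$ be their moduli space and theta bundle. If $\chi_j^\mu\notin\mathbb Z$, the space is empty. This agrees with \cite[Notations 3.1 and 3.2]{S2}.
\end{notation}

Write $S_\mu$ for the Schur functor. For $\mu_1\le k$ and $m\in\mathbb Z$ put
$$W_m^\mu=H^0\Big(\sB_1^m\times\sB_2^{\chi+r-m},\ (\Theta_1\otimes S_{\mu^1}E_{x_1})\boxtimes(\Theta_2\otimes S_{\mu^2}E_{x_2})\Big).$$

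\begin{lemma}\label{grass}
We have $H^0(\sP_m,\Theta)=\bigoplus_{\mu_1\le k}W^\mu_m$. Restriction to $\sD_m$ kills the summands with $\mu_1<k$, and maps the sum of the others isomorphically onto $H^0(\sD_m,\Theta)$.
\end{lemma}

\begin{proof}
Let $V_1,V_2$ be vector spaces of dimension $r$. Let $\mathrm{Gr}$ be the Grassmannian of $r$-dimensional quotients $Q$ of $V_1\oplus V_2$, let $L=\det Q$, and let $D$ be the zero divisor of $\det V_2\to L$. For $h\ge0$, the Borel--Weil--Bott theorem gives $H^1(\mathrm{Gr},L^h)=0$ and $H^0(\mathrm{Gr},L^h)=S_{(h^r)}(V_1\oplus V_2)$. The branching rule for a rectangular partition \cite[I.5]{Ma} reads
$$S_{(h^r)}(V_1\oplus V_2)=\bigoplus_{h\ge\mu_1\ge\dots\ge\mu_r\ge0}S_\mu V_1\otimes S_{(h-\mu_r,\dots,h-\mu_1)}V_2 .$$
So we have an exact sequence of $GL(V_1)\times GL(V_2)$-modules
$$0\to\det V_2\otimes H^0(\mathrm{Gr},L^{k-1})\to H^0(\mathrm{Gr},L^k)\to H^0(D,L^k)\to0 .$$
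Its middle term is the sum of the distinct irreducible modules $S_{\mu^1}V_1\otimes S_{\mu^2}V_2$ with $\mu_1\le k$. Its first term is the sum of those with $\mu_1<k$. Hence the sum of those with $\mu_1=k$ maps isomorphically onto the last term.

All of this is equivariant, so it holds for the vector bundles $V_j=E_{x_j}$ on $\sB_1^m\times\sB_2^{\chi+r-m}$. Tensor with $\Theta_1\boxtimes\Theta_2$, take global sections and use \eqref{pull}.
\end{proof}

\begin{lemma}\label{summand}
$W_m^\mu=0$ unless $m=\chi_1^\mu$. If $m=\chi_1^\mu$ and $\mu_1<k$, then
$$W^\mu_m=H^0(\sU^\mu_{X_1},\Theta_{\sU^\mu_{X_1}})\otimes H^0(\sU^\mu_{X_2},\Theta_{\sU^\mu_{X_2}}).$$
\end{lemma}

\begin{proof}
Scalar automorphisms of $E_1$ act on $\Theta_1\otimes S_{\mu^1}E_{x_1}$ with weight $k(\chi_1^\mu-m)$. A section on the stack is invariant under them, which gives the first assertion.

For the second, note that the stack of all parabolic bundles for the data of Notation 3.1 is a bundle of flags of $E_{x_j}$ over $\sB_j^{\chi_j^\mu}$. Its theta bundle is
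$$\Theta_j\otimes(\det E_{x_j})^{\alpha_{x_j}}\otimes\bigotimes_i(\det Q_{x_j,i})^{d_i(x_j)} .$$
By the Borel--Weil theorem, the direct image of this bundle is $\Theta_j\otimes S_{\mu^j}E_{x_j}$. So Theorem \ref{stack}, applied to $X_j$, gives
$$H_j:=H^0(\sB_j^{\chi_j^\mu},\Theta_j\otimes S_{\mu^j}E_{x_j})=H^0(\sU^\mu_{X_j},\Theta_{\sU^\mu_{X_j}}).$$

It remains to see that the inclusion $H_1\otimes H_2\subset W^\mu_m$ is an equality. The space $H_2$ is finite dimensional, so its dual has a basis $\xi_i$ consisting of coordinates of values at points. Let $h_i\in H_2$ be the dual basis. For $s\in W_m^\mu$ we have $\xi_i(s)\in H_1$, and $s=\sum\xi_i(s)\otimes h_i$ at every point. As the stacks are reduced, the two sections are equal.
\end{proof}

\begin{theorem}
Extend a theta function on $\sU_{X_0}$ by zero to $\sM$, pull it back to $\sP$, and take its components with $\mu_1<k$. This defines an isomorphism
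$$H^0(\sU_{X_0},\Theta_{\sU_{X_0}})\ \xrightarrow{\ \sim\ }\bigoplus_{k-1\ge\mu_1\ge\dots\ge\mu_r\ge0}
H^0(\sU^\mu_{X_1},\Theta_{\sU^\mu_{X_1}})\otimes H^0(\sU^\mu_{X_2},\Theta_{\sU^\mu_{X_2}}).$$
\end{theorem}

\begin{proof}
Consider the pairs $(s,\sigma)$ of Proposition \ref{glue}. By Lemma \ref{grass}, for any $s$ the equation $\sigma|_{\sD_m}=\phi^*s$ has a unique solution for the components of $\sigma$ with $\mu_1=k$, and leaves the other components free. Hence
$$C(\sM_m,\Theta)\cong C(\sM_{m-1},\Theta)\oplus\bigoplus_{\mu_1<k}W^\mu_m .$$
By Lemma \ref{summand}, $H^0(\sP_m,\Theta)=0$ unless $n_1\le m\le n_1+r$. Since $\sM_m$ is covered by the $\sP_i$ with $i\le m$, we have $C(\sM_m,\Theta)=0$ for $m<n_1$. So the recursion starts from zero and is constant after $m=n_1+r$. Theorem \ref{stack} and Proposition \ref{glue} now give
$$H^0(\sU_{X_0},\Theta_{\sU_{X_0}})=\varprojlim_m C(\sM_m,\Theta)\cong\bigoplus_m\bigoplus_{\mu_1<k}W_m^\mu .$$
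Lemma \ref{summand} identifies the right side with the required sum.
\end{proof}

\begin{remark}
The isomorphism depends on the order of the two components, but involves no choice of splittings. No assumption on the genera or on the existence of stable sheaves was used. The filtration by $\chi(F_1)$ requires the node to disconnect the curve, so the argument does not by itself reprove the theorem of \cite{NR,S1} for irreducible curves.
\end{remark}

\end{document}
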